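\documentclass[a4paper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\bd}{\boldsymbol{\cdot}}

\title{A short proof of the Gao-Zhuang equality\\ for the Heisenberg group over $\mathbb F_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a finite group $G$, write $\mathsf d(G)$ for the maximal length of a
product-one free sequence over $G$, and $E(G)$ for the smallest length
that forces a product-one subsequence with exactly $|G|$ terms. The
Gao-Zhuang conjecture predicts that $E(G)=\mathsf d(G)+|G|$.

For the Heisenberg group $H_{p^3}$, with $p$ an odd prime, Volkmann
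showed that $\mathsf d(H_{p^3})=3p-3$, and Qu and Wang used this to show
that $E(H_{p^3})=p^3+3p-3$. We give a short, self-contained proof of both
formulas. The idea is to apply Olson's congruence for abelian $p$-groups
to the matrix logarithms of the terms.
\end{abstract}

\noindent\textbf{Keywords.}
Product-one sequence; Gao constant; small Davenport constant;
Gao-Zhuang conjecture; Heisenberg group.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 11B75; Secondary 20D60.

\section{Introduction}

Among any $2n-1$ elements of a cyclic group of order $n$, some $n$ have
sum zero. This theorem of Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} gave
rise to a large literature, surveyed in \cite{GG}. In an arbitrary finite
group $G$, one looks instead for \emph{product-one} subsequences, whose
terms multiply to the identity in some order. Two invariants measure when
these must occur. The small Davenport constant $\mathsf d(G)$ is the
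maximal length of a sequence with no nonempty product-one subsequence.
The Gao constant $E(G)$ is the smallest $\ell$ for which any sequence with
$\ell$ or more terms has a product-one subsequence with $|G|$ terms.

Gao \cite{Gao} showed that $E(G)=\mathsf d(G)+|G|$ when $G$ is abelian.
Zhuang and Gao \cite{ZG} proved the same for dihedral groups of order
twice a large prime, and conjectured it in general. Later cases include
the dihedral groups, the dicyclic groups and the nonabelian groups of
order $pq$, due to Bass \cite{Bass}, and the groups
$C_m\ltimes C_{mn}$, due to Han and Zhang \cite{HZ}. Recent accounts of
the known cases are given in \cite{Qu,QW}.

Let $p$ be an odd prime. The Heisenberg group
$H_{p^3}=\operatorname{UT}_3(\Fp)$ is the nonabelian group of order $p^3$
and exponent $p$. Godara and Sarkar \cite{GS} settled the conjecture for
$H_{27}$ and raised the question for all odd $p$. The value
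$\mathsf d(H_{p^3})=3p-3$ was obtained for $p=5$ by White \cite{White},
and for $p=7$ and then all odd $p$ by Volkmann \cite{V343,V}. Building on
\cite{V}, Qu and Wang \cite{QW} proved the following theorem.

\begin{theorem}\label{thm:main}
If $p$ is an odd prime and $G=H_{p^3}$, then
$$E(G)=\mathsf d(G)+|G|=p^3+3p-3.$$
\end{theorem}

The existing proof has two stages, both carried out mainly in the quotient
$G/Z(G)\cong C_p^2$. For $\mathsf d(G)$, Volkmann combines a lower bound
on the number of products of a sequence with a polynomial theorem on
subsums in a line and a rigidity lemma. For $E(G)$, Qu and Wang add
Reiher's solution \cite{Reiher} of the Kemnitz conjecture, two further
results on zero-sum subsequences of prescribed length, a second polynomial
lemma, and a long structural analysis of a counterexample.

We prove the whole theorem, including the value of $\mathsf d(G)$, without
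assuming any result on zero-sum or product-one sequences. The
simplification comes from selecting the subsequence in $C_p^3$ rather than
in $C_p^2$. Olson's congruence gives a subsequence of length $p^3$ whose
matrix logarithms sum to zero. If its terms commute, its product is $1$.
If they do not, then either it can be reordered to have product $1$, or
all but at most $p$ of its terms are central. The last case reduces at
once to the bound $\mathsf d(G)\le 3p-3$. That bound follows from the same
tools.

Several ingredients are due to others, and we reprove them to keep the
argument complete. Lemma~\ref{lem:olson} is Olson's \cite{Olson}.
Lemma~\ref{lem:growth} and its proof by contraction are Volkmann's
\cite[Theorem~3.2]{V}, as is the idea of exchanging one term of a maximal
noncommuting subsequence with central product \cite[Theorem~5.1]{V}. The
logarithm is an instance of Baer's correspondence \cite{Baer}, and
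additive coordinates have been combined with group algebra identities for
$p=3$ in \cite{V3}. Counting terms with an extra cyclic coordinate is a
standard device; see \cite[Lemma~2.11]{Qu} for example. The final padding
step reproves a lemma of Qu, Gao and Li, quoted in \cite[Lemma~3.6]{QW}.
Our contribution consists of the selection by logarithms, which replaces
the structural analysis of \cite{QW}, and a count modulo $p$ that
finishes the exchange argument. Together they remove the need for the
subsum theorem and the rigidity lemma of \cite{V}.

Section~2 fixes notation and describes the logarithm. Section~3 contains
three lemmas. In Section~4 we prove Theorem~\ref{thm:main} and recall its
consequence for groups of order $p^3$.

\section{Notation and terminology}

We follow the notation of \cite{QW}. A \emph{sequence} over a group is a
finite unordered list $S=g_1\bd\ldots\bd g_n$ of its elements, with
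repetition allowed, and $|S|=n$ is its length. The dot $\bd$ joins
sequences, while $\ast$ is the group multiplication. The sequence made of
$k$ copies of $g$ is $g^{[k]}$. If $T$ is a subsequence of $S$, we write
$T\mid S$, and $S\bd T^{[-1]}$ consists of the remaining terms. Maps are
applied to sequences term by term.

Let $\pi(S)$ be the set of products of all the terms of $S$, taken in all
possible orders; for the empty sequence this set is $\{1\}$. Thus $S$ is
\emph{product-one} when $1\in\pi(S)$. It is \emph{product-one free} when
none of its nonempty subsequences is product-one. Over an additive abelian
group, $\sigma(S)$ is the sum of the terms, and $S$ is \emph{zero-sum}
when $\sigma(S)=0$. For subsets $P,Q$ of a group, $P\ast Q$ is the set of
all $g\ast h$ with $g\in P$ and $h\in Q$.

From now on $p$ is an odd prime and $G=H_{p^3}$. The elements of $G$ are
the matrices
$$M(a,b,c)=\begin{pmatrix}1&a&c\\0&1&b\\0&0&1\end{pmatrix},
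\qquad a,b,c\in\Fp,$$
and $M(a,b,c)\ast M(a',b',c')=M(a+a',b+b',c+c'+ab')$. The center is
$Z=\{M(0,0,c):c\in\Fp\}$, of order $p$. Define $\varphi:G\to\Fp^2$ and
$\lambda:G\to\Fp^3$ by
$$\varphi(M(a,b,c))=(a,b),\qquad
\lambda(M(a,b,c))=\bigl(a,\,b,\,c-\tfrac12ab\bigr).$$
The map $\varphi$ is a homomorphism with kernel $Z$. The map $\lambda$ is
a bijection with $\lambda(1)=0$; it lists the entries of the matrix
logarithm. If $\lambda(T)$ is zero-sum, then so is $\varphi(T)$.

For $g=M(a,b,c)$ and $h=M(a',b',c')$, the multiplication rule gives
\begin{align}
h\ast g&=g\ast h\ast M(0,0,a'b-ab'),\label{eq:comm}\\
\lambda(g\ast h)&=\lambda(g)+\lambda(h)
+\bigl(0,\,0,\,\tfrac12(ab'-a'b)\bigr).\label{eq:log}
\end{align}
By \eqref{eq:comm}, the elements $g$ and $h$ commute exactly when
$\varphi(g)$ and $\varphi(h)$ are linearly dependent. Hence, by
\eqref{eq:log}, $\lambda$ restricts to an injective homomorphism on each
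abelian subgroup of $G$. In particular, $g^p=1$ for all $g\in G$.

We call a sequence $T$ over $G$ \emph{mixed} if two of its terms do not
commute, or equivalently, if the terms of $\varphi(T)$ span $\Fp^2$. The
terms of a sequence that is not mixed generate an abelian subgroup, so
\begin{equation}\label{eq:abelian}
\text{if $T$ is not mixed and $\lambda(T)$ is zero-sum, then $T$ is product-one.}
\end{equation}

\section{Some necessary lemmas}

The first lemma is our only tool for finding subsequences.

\begin{lemma}[Olson \cite{Olson}]\label{lem:olson}
Let $A=C_{q_1}\oplus\cdots\oplus C_{q_r}$, where the $q_j$ are powers of
$p$, and let $a_1\bd\ldots\bd a_n$ be a sequence over $A$ with
$n>\sum_{j=1}^r(q_j-1)$. Then, for each $a\in A$,
$$\sum_{\substack{I\subseteq\{1,\ldots,n\}\\ \sum_{i\in I}a_i=a}}
(-1)^{|I|}\equiv0\pmod p.$$
In particular, the sequence has a nonempty zero-sum subsequence.
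\end{lemma}

\begin{proof}
We work in the group algebra $\Fp[A]$, with basis $\{X^a:a\in A\}$. Let
$e_j$ generate $C_{q_j}$ and put $Y_j=1-X^{e_j}$, so that
$Y_j^{q_j}=1-X^{q_je_j}=0$. The ideal $J=(Y_1,\ldots,Y_r)$ contains every
$1-X^a$. Each monomial of degree $n$ in the $Y_j$ is divisible by some
$Y_j^{q_j}$, so $J^n=0$. Hence $\prod_{i=1}^n(1-X^{a_i})=0$, and the sum
in the statement is the coefficient of $X^a$ in this product. For $a=0$
the empty set contributes $1$, so some nonempty set also contributes.
\end{proof}

The other two lemmas count products.

\begin{lemma}\label{lem:shift}
If $P\subseteq G$ is nonempty and $z\in Z\setminus\{1\}$, then
$|P\ast\{1,z\}|\ge\min(p,|P|+1)$.
\end{lemma}

\begin{proof}
The set $P\ast\{1,z\}$ contains $P$. If it equals $P$, then $P$ contains a
coset of $\langle z\rangle=Z$, and so $|P|\ge p$.
\end{proof}

\begin{lemma}[Volkmann \cite{V}]\label{lem:growth}
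If $T$ is a mixed sequence with no term in $Z$, then
$|\pi(T)|\ge\min(p,|T|-1)$.
\end{lemma}

\begin{proof}
We use induction on $|T|$. Choose noncommuting terms $g,h$ of $T$, and let
$T'$ be obtained from $T$ by replacing them with the single term
$g\ast h$. This term is not central, because $\varphi(g)$ and $\varphi(h)$
are independent. By \eqref{eq:comm}, $h\ast g=g\ast h\ast z$ for some
$z\in Z\setminus\{1\}$. In any ordering of $T'$, we may replace the new
term by $g,h$ or by $h,g$. Thus $\pi(T')\ast\{1,z\}\subseteq\pi(T)$, and
Lemma~\ref{lem:shift} gives
$$|\pi(T)|\ge\min(p,|\pi(T')|+1).$$
This settles the case $|T|\le3$. For $|T|\ge4$, it completes the induction
provided that $g,h$ can be chosen so that $T'$ is mixed.

Suppose that our first choice fails, and take two further terms $u,u'$ of
$T$. Then $\varphi(u)$ and $\varphi(u')$ are nonzero multiples of
$\varphi(g)+\varphi(h)$. So $g$ does not commute with $u$, and $h$ does
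not commute with $u'$. The pair $g,u$ is therefore a suitable choice,
since it leaves $h$ and $u'$ in place.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bounds come from the usual example
$$B=M(1,0,0)^{[p-1]}\bd M(0,1,0)^{[p-1]}\bd M(0,0,1)^{[p-1]}.$$
Applying $\varphi$ shows that a product-one subsequence of $B$ can contain
only copies of $M(0,0,1)$, and it must then be empty. So $B$ is
product-one free, and $B\bd1^{[p^3-1]}$ has no product-one subsequence of
length $p^3$. Hence $\mathsf d(G)\ge3p-3$ and $E(G)\ge p^3+3p-3$. The next
two claims give the reverse inequalities.

\medskip
\noindent\textbf{Claim 1.} $\mathsf d(G)\le3p-3$.

\smallskip
\noindent{\sl Proof of Claim 1.}
Assume that $S$ is product-one free and $|S|=3p-2$.
Lemma~\ref{lem:olson} for $C_p^3$ gives a nonempty $U\mid S$ such that
$\lambda(U)$ is zero-sum. Then $\varphi(U)$ is zero-sum, and $U$ is mixed
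by \eqref{eq:abelian}. We may therefore choose a longest mixed subsequence
$T\mid S$ for which $\varphi(T)$ is zero-sum. Put $R=S\bd T^{[-1]}$. By
maximality, $\varphi(R)$ has no nonempty zero-sum subsequence.
Lemma~\ref{lem:olson} for $C_p^2$ gives $|R|\le2p-2$, so $|T|\ge p$.

Write $T=T_0\bd z_1\bd\ldots\bd z_s$, where $z_1,\ldots,z_s$ are the
central terms of $T$. Then $T_0$ is mixed, $\varphi(T_0)$ is zero-sum, and
no $z_i$ equals $1$. Consider the set
$$P=\pi(T_0)\ast\{1,z_1\}\ast\cdots\ast\{1,z_s\}\subseteq Z.$$
Each element of $P$ is a product of a subsequence of $T$ containing $T_0$,
so $1\notin P$. By Lemmas~\ref{lem:growth} and~\ref{lem:shift},
$$p-1\ge|P|\ge\min(p,|T_0|-1+s)=\min(p,|T|-1).$$
Since $|T|\ge p$, this forces
\begin{equation}\label{eq:tight}
|T|=p,\qquad |R|=2p-2,\qquad P=Z\setminus\{1\}.
\end{equation}

Fix a term $g$ of $T_0$. The sequence $T\bd g^{[-1]}$ is still mixed,
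because $\varphi(g)$ is the negative of the sum of the other terms of
$\varphi(T)$. Let $W\mid R\bd g$ satisfy $\sigma(\varphi(W))=\varphi(g)$.
Then $T\bd g^{[-1]}\bd W$ is a mixed subsequence of $S$ whose image under
$\varphi$ is zero-sum. The maximality of $T$ gives $|W|\le1$, and $W$ is
nonempty as $\varphi(g)\ne0$. So $W$ is a single term from the coset
$g\ast Z$.

Now apply Lemma~\ref{lem:olson} to the $2p-1$ terms of $\varphi(R\bd g)$,
with $a=\varphi(g)$. Only singletons contribute to the sum, so the number
of terms of $R\bd g$ in $g\ast Z$ is divisible by $p$. As $g$ is one of
these terms, there are at least $p$ of them. They cannot all equal $g$,
since $g^p=1$. Hence $R$ has a term $g\ast z$ with $z\in Z\setminus\{1\}$.

By \eqref{eq:tight}, $z^{-1}\in P$, so $z^{-1}$ is a product of a
subsequence of $T$ containing the term $g$. Replacing that term by the
term $g\ast z$ of $R$ changes the product to $1$. This contradicts the
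choice of $S$ and proves Claim~1.

\medskip
\noindent\textbf{Claim 2.} $E(G)\le p^3+3p-3$.

\smallskip
\noindent{\sl Proof of Claim 2.}
Let $|S|=p^3+3p-3$. Send each term $g$ of $S$ to
$(\lambda(g),1)\in\Fp^3\oplus\mathbb Z/p^3\mathbb Z$. Since
$|S|>3(p-1)+(p^3-1)$, Lemma~\ref{lem:olson} gives a nonempty $T\mid S$
such that $\lambda(T)$ is zero-sum and $p^3$ divides $|T|$. As
$|S|<2p^3$, we have $|T|=p^3$.

If $T$ is not mixed, it is product-one by \eqref{eq:abelian}. Suppose
that $T$ is mixed, and let $T_0$ consist of its noncentral terms. Then
$T_0$ is mixed, and $\pi(T_0)\subseteq Z$ because $\varphi(T_0)$ is
zero-sum. If $|T_0|\ge p+1$, Lemma~\ref{lem:growth} gives $\pi(T_0)=Z$.
Hence $\pi(T)=Z$, and again $T$ is product-one.

Otherwise $T$ has at least $p^3-p$ central terms, so some $z\in Z$ occurs
in $S$ at least $p^2-1\ge3p-3$ times. Multiplying every term of $S$ by
$z^{-1}$ changes no product of $p^3$ terms, so we may assume that $z=1$.
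Write $S=1^{[3p-3]}\bd S'$, where $|S'|=p^3$, and let $V$ be a longest
product-one subsequence of $S'$, possibly empty. Then $S'\bd V^{[-1]}$ is
product-one free, so its length $k$ is at most $3p-3$ by Claim~1. Thus
$V\bd1^{[k]}$ is a product-one subsequence of $S$ of length $p^3$. This
proves Claim~2, and with it the theorem.
\end{proof}

Qu and Wang observed that Theorem~\ref{thm:main} was the last missing case
among groups of order $p^3$. We recall their deduction, which uses known
results for the other groups.

\begin{corollary}[{\cite[Corollary~4.1]{QW}}]
Every group $K$ whose order is the cube of a prime satisfies
$E(K)=\mathsf d(K)+|K|$.
\end{corollary}

\begin{proof}
The equality holds for all finite abelian groups \cite{Gao}. By a theorem
of Qu, Gao and Li (see \cite[Lemma~2.2(ii)]{Qu}), it also holds for every
noncyclic finite group with a cyclic subgroup whose index is the least
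prime dividing the group order. A group $K$ covered by neither result is
nonabelian of prime exponent, and so is isomorphic to $H_{p^3}$ for an odd
prime $p$ \cite[Chapter~5, Theorem~5.1]{Gor}. Theorem~\ref{thm:main} then
applies.
\end{proof}

\end{document}
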